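# Site percolation and the layers model on transitive graphs of large degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every infinite vertex-transitive graph of degree $\Delta$ and superlinear growth has site percolation threshold at most $C/\sqrt\Delta$, with $C$ universal. This order is optimal. If the graph is also edge-transitive, the threshold is of order $1/\Delta$. We then show that, on every bounded-degree graph, the first $k$ layers of the layers model percolate once $k>500\Delta p_c$. Hence a universal number of layers suffices on all vertex- and edge-transitive graphs of superlinear growth. Finally, for large $d$, the first three layers of $\mathbb Z^d$ contain a unique infinite cluster, which answers a question of Hermon in high dimensions.

## 1. Introduction

Graphs are simple, countable and locally finite. We write $p_c(G)$ for the threshold of Bernoulli **site** percolation, $\partial S$ for the edge boundary of $S$, and $d_S(v)$ for the number of neighbours of $v$ in $S$. A transitive graph has *superlinear growth* if its balls satisfy $\sup_r|B_r|/r=\infty$.

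In the *layers model*, the vertices receive independent uniform ages in $[0,1]$, and $T_k(G)$ is the subgraph induced by the vertices with at most $k-1$ younger neighbours. Let $k_c(G)$ be the least $k$ for which $T_k(G)$ has an infinite cluster almost surely. On a $\Delta$-regular graph, $T_k$ has density $k/(\Delta+1)$ for $k\le\Delta+1$. So both models raise the same question: how sparse, in terms of the degree, can a random vertex set be and still percolate?

### Previous results

*Layers.* Feige, Hermon and Reichman [FHR] proved that $T_4(\mathbb Z^2)$ percolates. Hermon [H] proved that $T_2$ never percolates, that $T_3$ percolates on a large class of trees, and that $T_4(\mathbb Z^d)$ percolates for large $d$. He asked whether $T_3(\mathbb Z^d)$ has a unique infinite cluster.

*Bernoulli percolation.* Kesten [K] proved that $p_c(\mathbb Z^d)\sim1/(2d)$. Duminil-Copin, Goswami, Raoufi, Severo and Yadin [DGRSY] proved that $p_c<1$ for every transitive graph of superlinear growth. For **bond** percolation on these graphs, Hartarsky, Severo and Teixeira [HST] recently obtained the bound $C/\Delta$, conjectured by Easo and Hutchcroft.

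That bound is false for sites. The best universal bound for sites has been $p_c\le1-\varepsilon_0$, proved by Panagiotis and Severo [PS] for Cayley graphs, and in general in [HST] and by Bassil [B]. To my knowledge, it was not known that $p_c\to0$ as $\Delta\to\infty$.

### New results

**Theorem 1.** There is a universal constant $C$ such that every infinite connected vertex-transitive graph $G$ of degree $\Delta$ and superlinear growth satisfies the following.

- (a) $p_c(G)\le C/\sqrt\Delta$ and $k_c(G)\le C\sqrt\Delta$.
- (b) If $G$ is also edge-transitive, then $p_c(G)\le C/\Delta$ and $k_c(G)\le C$.

All four bounds are optimal up to the constant. For (a), this is shown by $K_n\square\mathbb Z^2$ (Section 6). For (b), one always has $p_c\ge1/(\Delta-1)$.

Theorem 1 rests on two results that need no symmetry.

**Theorem 2.** For every $h\in(0,1]$ and $\beta\in(0,1)$ there is a constant $C(h,\beta)$ with the following property. If an infinite connected $\Delta$-regular graph $G$ satisfies
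$$|\partial S|\ge h\Delta|S|\,\max(1,|S|/\Delta)^{-\beta}\quad\text{for all finite }S,$$
then $p_c(G)\le C(h,\beta)/\Delta$.

**Theorem 3.** If $G$ is infinite and connected with maximum degree $\Delta$, then $T_k(G)$ almost surely has an infinite cluster for every $k>500\,\Delta\,p_c(G)$.

On the lattice we determine the critical layer exactly.

**Theorem 4.** For all sufficiently large $d$, $T_3(\mathbb Z^d)$ almost surely has exactly one infinite cluster. In particular, $k_c(\mathbb Z^d)=3$.

Hermon's question in small dimensions, including $d=2$, is not settled here.

### Method

The main step is a *degree reduction*. We construct a random induced subgraph that has much smaller degrees, has almost the same normalised isoperimetric profile, and is almost as spread out as an independent sample. A recent theorem on spread measures transfers percolation from this subgraph back to the original graph. The errors are summable, so we can iterate until the degrees are bounded. A Peierls argument then applies.

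## 2. Three tools

A random set $Z$ is *$q$-spread* if $\mathbb P(F\subset Z)\le q^{|F|}$ for every finite $F$. The *odds* of a probability $p$ are $p/(1-p)$.

The first tool is Talagrand's thinning conjecture, proved by Fang and Wang [FW] using the method of Li [L]. We include a proof of the form we need.

**Lemma 2.1.** Let $Z$ be a $q$-spread subset of a countable set. Keep each point of $Z$ independently with odds $\lambda$. The resulting set is stochastically dominated by an independent sample with odds $q\lambda$.

*Proof.* By Strassen's theorem and compactness, we may assume that the ground set is finite. Let $\alpha$ and $p$ have odds $\lambda$ and $q\lambda$. Let $\xi$ be the thinned set, and let $\mu_p$ be the product measure.

Fix a nonempty decreasing family $\mathcal D$ and put $\nu=\mu_p(\cdot\mid\mathcal D)$. The numbers
$$\hat\nu(S)=\mathbb E_{\omega\sim\nu}\prod_{i\in S}\frac{\omega_i-p}{\sqrt{p(1-p)}}$$
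satisfy $\sum_S\hat\nu(S)^2=1/\mu_p(\mathcal D)$, by Parseval's identity. Define
$$g=\mathbb E_{\omega\sim\nu}\prod_{i\in Z}\Big(1+\frac{(\omega_i-p)(\xi_i-\alpha)}{p(1-\alpha)}\Big).$$
The product vanishes unless $\xi\subset\omega$, so $g=0$ unless $\xi\in\mathcal D$. Expanding the product gives $\mathbb E[g\mid Z]=1$ and
$$\mathbb E[g^2\mid Z]=\sum_{S\subset Z}q^{-|S|}\hat\nu(S)^2.$$
Thus $\mathbb Eg^2\le1/\mu_p(\mathcal D)$. By Cauchy–Schwarz, $\mathbb P(\xi\in\mathcal D)\ge\mu_p(\mathcal D)$. ∎

The second tool is the distributional form of the Lovász local lemma.

**Lemma 2.2.** Sample the points of a countable set $Y$ independently with probability $\zeta$. Consider countably many events $E$, each determined by a finite nonempty set $I_E\subset Y$. Suppose that $0<\eta\le1/2$ and
$$\sum_{E:\,y\in I_E}\mathbb P(E)\,e^{2\eta|I_E|}\le\eta\qquad\text{for all }y\in Y.\tag{1}$$
Then there is an $e^{2\eta}\zeta$-spread random set for which almost surely none of the events occurs.

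*Proof.* We use the following statement for finite families [HSS, Theorem 2.1]. Suppose that numbers $x_E\in[0,1)$ satisfy $\mathbb P(E)\le x_E\prod(1-x_{E'})$, where $E'$ ranges over the other events sharing a coordinate with $E$. Then with positive probability no event occurs. Conditioning on this multiplies the probability of any event $A$ by at most $\prod(1-x_E)^{-1}$, where $E$ ranges over the events sharing a coordinate with $A$.

Take $x_E=\mathbb P(E)e^{2\eta|I_E|}$ and use $1-x\ge e^{-2x}$ on $[0,1/2]$. This proves the lemma for finite families. A subsequential weak limit gives the general case. ∎

The third tool counts cuts. Call a vertex set *solid* if it is finite and connected and its complement has no finite component. The proof uses the smallest-cluster version of Karger's contraction algorithm. This version comes from the recent AI-generated solution of the Benjamini–Schramm isoperimetric question, described and extended in [HST].

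**Lemma 2.3.** For $\kappa,\gamma>0$ there is $K=K(\kappa,\gamma)$ with the following property. Suppose that an infinite graph has edge weights $c(e)\ge\rho$, where $0<\rho\le1/2$, and that $c(\partial U)\ge\kappa|U|^\gamma$ for all finite $U$. Then for every vertex $o$,
$$\sum_{U\ni o,\ U\text{ solid}}\rho^{K c(\partial U)}\le1.$$

*Proof.* Fix a finite set $\Lambda$ and contract its complement to a sink. Start with each vertex of $\Lambda$ as its own cluster. Repeatedly *select* a smallest cluster other than that of the sink, choose one of its boundary edges with probability proportional to its weight, and contract that edge. The successive selected clusters containing a given vertex at least double in size. Therefore
$$\sum_{U\ni o}\frac{\mathbb P(U\text{ is selected})}{2|U|}\le1.\tag{2}$$

Fix a solid $U\subset\Lambda$. Suppose that no edge of $\partial U$ has been contracted so far and that $A\ne U$ is selected. Then $A\subsetneq U$ or $A\subset U^c$, so $A$ has a boundary edge outside $\partial U$. Put $w=c(\partial A)$ and $u=c(\partial A\cap\partial U)$, so that $w-u\ge\rho$. This step avoids $\partial U$ with probability $1-u/w$. Treating the cases $u\le w/2$ and $u>w/2$ separately, we get
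$$-\log(1-u/w)\le\frac{2u}{w}\log\frac{ew}{\rho}\le K_1\log(1/\rho)\,u\,|A|^{-\gamma/2}.$$
Here and below, $K_i$ depends only on $\kappa$ and $\gamma$.

By the doubling property, the sum of $u|A|^{-\gamma/2}$ along any trajectory is at most $2c(\partial U)\sum_{j\ge0}2^{-j\gamma/2}$. The process cannot finish without selecting $U$ or contracting an edge of $\partial U$. Hence $\mathbb P(U\text{ is selected})\ge\rho^{K_2c(\partial U)}$.

The isoperimetric assumption also gives $2|U|\le\rho^{-K_3c(\partial U)}$. Insert both bounds in (2) and let $\Lambda$ exhaust the graph. ∎

## 3. Degree reduction

Let $2\le b\le a\le b^2$ be real numbers and put $\delta=(ab)^{-1/20}$. An *$(a,b)$-graph* is an infinite bipartite graph $\Gamma$ with sides $X,Y$, in which degrees in $X$ lie in $[(1-\delta)a,(1+\delta)a]$ and degrees in $Y$ lie in $[(1-\delta)b,(1+\delta)b]$. It need not be connected.

For a finite set $S=A\cup B$ with $A\subset X$ and $B\subset Y$, define
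$$\|S\|=\frac{|A|}b+\frac{|B|}a,\qquad \Phi(S)=\frac{|\partial S|}{ab},\qquad \phi(s)=\inf_{0<\|S\|\le\max(s,1)}\frac{\Phi(S)}{\|S\|}.$$
The function $\phi$ is nonincreasing and at most $2$. We say that $\Gamma$ satisfies $I(h,\beta)$ if $\phi(s)\ge hs^{-\beta}$ for all $s\ge1$.

**Proposition 3.1.** Let $\Gamma$ be an $(a,b)$-graph satisfying $I(h,\beta)$, where $h\in(0,1]$, $\beta\in(0,1)$, and $a$ is sufficiently large in terms of $h$ and $\beta$. Put
$$z=a^{-1/2},\qquad\varepsilon=a^{-1/20},\qquad L=(\log a)^2.$$
There is a $(1+\varepsilon)z$-spread random set $Y'\subset Y$ such that, almost surely, the graph $\Gamma'$ induced on $X\cup Y'$ is a $(b,\sqrt a)$-graph after its sides are exchanged. Moreover, its profile satisfies, for all $s\ge1$,
$$\phi'(s)\ge\phi((1+\varepsilon)s)-10\varepsilon,\tag{3}$$
$$\phi'(s)\ge\frac{\phi(8Ls)}{10^4L}.\tag{4}$$

We will use (3) for small sets and (4) for large sets.

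*Proof.* Primes refer to $\Gamma'$. Put
$$a'=za=\sqrt a,\qquad z_1=z/L,\qquad m=z_1a,\qquad\tau=a^{1/3},\qquad\eta=a^{-10}.$$
Define $z_2\in[z/2,z]$ by $(1-z_1)(1-z_2)=1-z$. We construct $Y'=H\cup Z$ in two rounds, with densities $z_1$ and $z_2$.

**Step 1: the first round.** For a finite $F\subset X$ and an integer $j\ge1$, let $Y_j(F)=\{y:d_F(y)\ge j\}$. Call $F$ *linked* if it is connected under the relation of having a common neighbour.

Sample $H\subset Y$ with density $z_1$. For each linked $F$ and each $j\le2b$, consider the bad event that $|Y_j(F)\cap H|$ differs from its mean by more than $\tau|F|$. This event involves at most $2a|F|$ coordinates. By Bernstein's inequality, its probability is at most $2\exp(-a^{1/6}|F|/5)$.

A given $y$ is involved in at most $(2b)^2(4eab)^{n-1}\le a^{3n}$ such events with $|F|=n$. So the sum in (1) is at most $\eta/2$.

Lemma 2.2 now provides an $e^{2\eta}z_1$-spread set $H$ such that
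$$\big||Y_j(F)\cap H|-z_1|Y_j(F)|\big|\le\tau|F|.\tag{5}$$
This holds for every finite $F$, because $Y_j(F)$ is the disjoint union of the corresponding sets for the linked components of $F$. In particular, $d_H(x)=(1+o(1))m$ uniformly in $x$, as $a\to\infty$.

**Step 2: a weighted graph on $H$.** For $y\in Y$, let $\mu_y$ be the law obtained by moving to a uniform neighbour $x$ of $y$ and then to a uniform neighbour of $x$ in $H$. For a finite $U\subset H$, define
$$f(x)=\frac{d_U(x)}{d_H(x)},\qquad g(y)=\mu_y(U),\qquad W_y(U)=g(y)(1-g(y)),\qquad W(U)=\sum_{y\in Y}W_y(U).$$
Note that $g(y)$ is the average of $f$ over the neighbours of $y$.

Give a pair of distinct points $u,u'\in H$ the weight $c(u,u')=z_1\sum_y\mu_y(u)\mu_y(u')$. Then $c(\partial U)=z_1W(U)$. Positive values of $\mu_y$ are at least $1/(4a^2)$, so positive weights are at least $a^{-5}$.

We claim that, with $t=|U|/m$,
$$z_1W(U)\ge\frac{m\,t\,\phi(8t)}{24}\ge\frac h{24}|U|^{1-\beta}.\tag{6}$$
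The degree bounds show that $\sum_xf(x)/b$ and $\sum_yg(y)/a$ both lie in $[t/2,2t]$. Thus $S=\{f>1/2\}\cup\{g>1/2\}$ has $\|S\|\le8t$.

Every edge $xy\in\partial S$ satisfies $f(x)(1-g(y))+g(y)(1-f(x))\ge1/2$. Summing this expression over all edges gives $|\partial S|\le4\sum_y\deg(y)W_y(U)\le8bW(U)$. Also, $g(y)\le1_S(y)+2W_y(U)$. Hence
$$\frac t2\le\|S\|+\frac{2W(U)}a\le\Big(\frac8{\phi(8t)}+2\Big)\frac{W(U)}a\le\frac{12W(U)}{a\,\phi(8t)}.$$
This is the first inequality in (6). The second follows from $8t\le|U|$.

**Step 3: the second round.** Given $H$, sample $Z\subset Y$ with density $z_2$ and put $Y'=H\cup Z$. We exclude two kinds of bad events.

The first kind is that $|Y_j(F)\cap Y'|$ differs from its conditional mean by more than $\tau|F|$, for a linked $F$. As in Step 1, these events contribute at most $\eta/2$ to (1).

The second kind is that $\sum_{y\in Z}W_y(U)<z_2W(U)/2$, for a set $U$ that is solid in the weighted graph $(H,c)$. By Chernoff's bound, this has probability at most
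$$e^{-z_2W(U)/8}\le e^{-Lc(\partial U)/16}.$$
Positive values of $W_y(U)$ are at least $a^{-3}$, so the event involves at most $a^4c(\partial U)$ coordinates. If it involves $y$, then $U$ contains one of the at most $4a^2$ points in the support of $\mu_y$. By (6) and Lemma 2.3 with $\rho=a^{-5}$, these events contribute at most
$$4a^2\exp\Big(-\frac h{24}\Big(\frac L{20}-5K\log a\Big)\Big)\le\eta/2$$
to (1).

Apply Lemma 2.2 conditionally on $H$. To avoid a measurable selection, take the weak limit in its proof for the joint laws of $(H,Z)$. Summing over the ways to split a finite set between $H$ and $Z$ shows that $Y'$ is $e^{2\eta}(z_1+z_2)$-spread. Hence it is $(1+\varepsilon)z$-spread.

By (5) and the exclusion of the first kind of event,
$$\big||Y_j(F)\cap Y'|-z|Y_j(F)|\big|\le2\tau|F|\quad\text{for all finite }F\text{ and all }j\ge1.\tag{7}$$
Taking $F=\{x\}$ and $j=1$ shows that $d_{Y'}(x)$ equals $a'$ up to a relative error $\delta+2a^{-1/6}\le a^{1/40}\delta=\delta'$. So $\Gamma'$ has the required degrees.

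We also have
$$\sum_{y\in Y'}W_y(U)\ge zW(U)/4\quad\text{for every finite }U\subset H.\tag{8}$$
This holds for solid $U$ by construction. Both sides are sums of edge weights over $\partial U$, so it suffices to partition $\partial U$ into boundaries of solid sets.

To do so, first split $U$ into its components. For connected $U$, take the finite components of $U^c$, together with the set obtained by adding all of them to $U$. These sets are solid because, by (6), all components of $(H,c)$ are infinite.

**Step 4: proof of (4).** Let $S'=A\cup B'$ be a finite set in $\Gamma'$ with $\|S'\|'\le s$, and write $\Phi'=\Phi'(S')$. Use the notation of Step 2 for $U=B'\cap H$. Then $t\le Ls$.

The number $|f(x)-1_A(x)|$ is the fraction of the edges from $x$ to $H$ that belong to $\partial S'$. Therefore
$$D:=\sum_x|f(x)-1_A(x)|\le2|\partial S'|/m.$$
For $y\in Y'$,
$$W_y(U)\le|g(y)-1_{B'}(y)|\le\frac2b\sum_{x\sim y}\big(|f(x)-1_A(x)|+|1_A(x)-1_{B'}(y)|\big).$$
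Summing over $y\in Y'$ and using (8) gives
$$\frac{zW(U)}4\le\frac2b\big(2a'D+|\partial S'|\big)\le\frac{10L|\partial S'|}b.$$
Thus $z_1W(U)\le40Lm\Phi'$, and (6) yields $t\,\phi(8t)\le960L\Phi'$.

It remains to compare $t$ with $\|S'\|'$. We have
$$|A|/b\le\Big(\sum_xf(x)+D\Big)\Big/b\le2t+2L\Phi'.$$
Counting the edges at $B'$ gives $b|B'|/2\le2a'|A|+|\partial S'|$. Together these bounds give $\|S'\|'\le10t+12L\Phi'$. Hence $\|S'\|'\phi(8Ls)\le9624L\Phi'$, which proves (4).

**Step 5: proof of (3).** Let $S'=A\cup B'$ be as in Step 4. Write $e(A,B)$ for the number of edges between $A$ and $B$, and put $v(y)=d_A(y)/b\le2$. Let $B\subset Y$ consist of $\lceil|B'|/z\rceil$ points with the largest values of $v$. We claim that
$$\frac{e(A,B')}{a'b}\le\frac{e(A,B)}{ab}+3\varepsilon\|S'\|'.\tag{9}$$
We may assume that $B'\ne\emptyset$. Let $\theta=\min_Bv$.

Put $r=\varepsilon^{-2}$ and choose $F\subset A$ by keeping each point independently with probability $r/b$. Then $\hat v(y)=d_F(y)/r$ has mean $v(y)$ and variance at most $\varepsilon^2v(y)$.

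The function $\psi(u)=(\min(u,2)-\theta-\varepsilon)_+$ is nondecreasing and $1$-Lipschitz. It vanishes at $0$ and is at most $2$. Summing (7) against its increments gives
$$\sum_{y\in Y'}\psi(\hat v(y))\le z\sum_{y\in Y}\psi(\hat v(y))+4\tau|F|.\tag{10}$$
At each $y$ we have
$$\mathbb E\psi(\hat v)\ge v-\theta-\varepsilon-\mathbb E|\hat v-v|\ge v-\theta-3\varepsilon,$$
$$\mathbb E\psi(\hat v)\le(v-\theta)_++\varepsilon^{-1}\mathbb E(\hat v-v)^2\le(v-\theta)_++\varepsilon v.$$
Take expectations in (10), keeping only the terms with $y\in B'$ on the left. Since $\sum_Yv\le2a|A|/b$ and $4\tau r\le\varepsilon a'$, we obtain
$$\sum_{B'}(v-\theta-3\varepsilon)\le z\sum_B(v-\theta)+3\varepsilon a'|A|/b.$$
As $|B'|\le z|B|$, dividing by $a'$ proves (9).

The set $S=A\cup B$ satisfies $\|S'\|'\le\|S\|\le(1+z)\|S'\|'$. The degree bounds give
$$\Phi'(S')\ge(1-\delta')\|S'\|'-\frac{2e(A,B')}{a'b},\qquad \Phi(S)\le(1+\delta)\|S\|-\frac{2e(A,B)}{ab}.$$
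Since $\delta,\delta',2z\le\varepsilon$, (9) implies $\Phi'(S')\ge\Phi(S)-10\varepsilon\|S'\|'$. This proves (3). ∎

## 4. Iteration and proof of Theorem 2

On an $(a,b)$-graph, open the vertices independently, with odds $\lambda/b$ in $X$ and $\lambda/a$ in $Y$. Let $\lambda_c(\Gamma)$ be the infimum of the $\lambda$ for which there is almost surely an infinite open cluster.

**Theorem 4.1.** For $h\in(0,1]$ and $\beta\in(0,1)$, every $(a,b)$-graph satisfying $I(h,\beta)$ has $\lambda_c\le C(h,\beta)$.

*Proof.* Let $\Lambda(a,b,h,\beta)$ be the supremum of $\lambda_c$ over these graphs.

First suppose that $a\le a_*$, where $a_*$ is a constant. Degrees are then at most $2a_*$, and $I(h,\beta)$ gives $|\partial S|\ge h|S|^{1-\beta}$. Suppose that each vertex is closed with probability at most $q$.

If $o$ belongs to a finite open cluster, filling in the holes of that cluster gives a solid set $U\ni o$ whose outside neighbours are all closed. For a given $U$, these neighbours are all closed with probability at most $q^{|\partial U|/(2a_*)}$. By Lemma 2.3 with unit weights and $\rho=1/2$, these probabilities sum to at most $1/2$ if $q$ is small in terms of $a_*,h,\beta$. The zero–one law now bounds $\Lambda$ in terms of $a_*,h,\beta$.

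Next let $a$ be large, put $\sigma=(\log a)^{-1/2}$, and apply Proposition 3.1.

- For $1\le s\le a^{1/40}$, (3) gives $\phi'(s)\ge(h-11a^{-1/40})s^{-\beta}$.
- For $s>a^{1/40}$, we have $s^\sigma\ge8\cdot10^4L^2$, so (4) gives $\phi'(s)\ge hs^{-\beta-\sigma}$.

Thus $\Gamma'$ satisfies $I(h-\sigma,\beta+\sigma)$.

Percolation on $\Gamma'$ with parameter $\lambda$ uses odds $\lambda/b$ on $X$ and $\lambda/(za)$ on $Y'$. By Lemma 2.1, its open subset of $Y$ is dominated by an independent sample with odds $(1+\varepsilon)\lambda/a$. Since $\varepsilon\le\sigma$,
$$\Lambda(a,b,h,\beta)\le(1+\sigma)\,\Lambda(b,\sqrt a,h-\sigma,\beta+\sigma).\tag{11}$$

Two applications of (11) halve $\log a$. If we iterate until the first parameter is at most $a_*$, the values of $\sigma$ therefore sum to at most $7(\log a_*)^{-1/2}$. Choose $a_*$ so large that this sum is below $\min(h,1-\beta)/2$, and that Proposition 3.1 and the estimates above apply for $a\ge a_*$ under $I(h/2,(1+\beta)/2)$. Every step is then valid, and the product of the factors $1+\sigma$ is at most $2$. The bounded-degree case completes the proof. ∎

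*Proof of Theorem 2.* The bipartite double cover of $G$ is a $(\Delta,\Delta)$-graph. Regard a finite set $S$ in it as a pair $A,B\subset V(G)$. Each edge of $G$ leaving $A\cup B$ has a lift in $\partial S$, and $\|S\|/2\le|A\cup B|/\Delta\le\|S\|$. So the cover satisfies $I(h/2,\beta)$.

By Theorem 4.1, the cover percolates at some density at most $C/\Delta$. Declare a vertex of $G$ open if one of its two lifts is open. This is independent percolation of density at most $2C/\Delta$, and it has an infinite cluster. ∎

## 5. From Bernoulli percolation to layers

We prove Theorem 3. Since $p_c\ge1/\Delta$, we have $k>500$. We may assume that $k\le\Delta$, since otherwise $T_k(G)=G$.

Put $p=k/(40\Delta)$ and let $\omega$ be the set of vertices of age at most $p$. Give each vertex an independent mark $\tau_v$, uniform on $\{-k+1,\dots,k\}$. Call $v$ *usable* if
$$v\in\omega\quad\text{and}\quad d_\omega(v)<\tau_v.$$
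Every usable vertex belongs to $T_k(G)$. The random marks limit the influence of any one vertex, in the following sense.

**Lemma 5.1.** Let $A$, $J$ and $\{u\}$ be disjoint finite sets. Let $E$ be an event determined by which vertices of $A$ are usable. Conditionally on any value of $\omega\cap J$,
$$\mathbb P(E\mid u\in\omega)\le2\,\mathbb P(E\mid u\notin\omega).$$

*Proof.* We use induction on $|A|$, the empty case being trivial. We may assume that $E$ prescribes the status of every vertex of $A$. Write $P^+$ and $P^-$ for the two conditional probabilities.

Suppose that $E$ holds for $\omega\cup\{u\}$ but not for $\omega\setminus\{u\}$. Then there is a neighbour $w\in A$ of $u$, prescribed to be unusable, such that $w\in\omega$ and $\tau_w=d_{\omega\cup\{u\}}(w)$.

Let $E_w$ be the prescription on $A\setminus\{w\}$; it does not depend on $\tau_w$. By the induction hypothesis, the contribution of $w$ is at most
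$$\frac p{2k}\,\mathbb P(E_w\mid u,w\in\omega)\le\frac pk\,\mathbb P(E_w\mid u\in\omega,\ w\notin\omega)\le\frac{p}{k(1-p)}P^+.$$
The last inequality holds because $E_w$ and $w\notin\omega$ together imply $E$. Summing over at most $\Delta$ choices of $w$ gives $P^+-P^-\le P^+/2$. ∎

We now change the model one vertex at a time, in the spirit of the interpolation in [DGRSY]. Put $p_0=k/(500\Delta)=0.08p$, so that $p_0>p_c$.

Fix a ball $\Lambda$ centred at $o$, and a subset $A\subset\Lambda$. Declare a vertex of $A$ open if it is usable. Declare each vertex of $\Lambda\setminus A$ open using an independent coin of bias $p_0$. We claim that adding a vertex $v\in\Lambda\setminus A$ to $A$ does not decrease the probability of an open path from $o$ to the boundary of $\Lambda$.

Let $\mathrm{Piv}$ be the event that $v$ is pivotal for this connection. It is determined by the open or closed states of the other vertices. We must show that
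$$\mathbb P(\mathrm{Piv},\ v\text{ usable})\ge p_0\,\mathbb P(\mathrm{Piv}).\tag{12}$$
Write $\mathbb Q=\mathbb P(\cdot\mid v\notin\omega)$. By Lemma 5.1, applied conditionally on the coins, $\mathbb P(\mathrm{Piv})\le(1+p)\mathbb Q(\mathrm{Piv})$.

Order the induced paths in $\Lambda$ that join $o$ to the boundary through $v$. Let $E_\gamma$ be the event that $\mathrm{Piv}$ holds and $\gamma$ is the first such path whose vertices other than $v$ are open. These events partition $\mathrm{Piv}$, because a shortest open path is induced.

For every $u\notin\gamma$,
$$\mathbb Q(E_\gamma\mid u\in\omega)\le2\,\mathbb Q(E_\gamma\mid u\notin\omega).$$
If $u\notin A$, this is Lemma 5.1. If $u\in A$, apply the lemma to the event that $E_\gamma$ holds after $u$ is declared closed. That event contains $E_\gamma$ and agrees with it when $u\notin\omega$.

It follows that $\mathbb Q(u\in\omega\mid E_\gamma)\le2p$ for $u\notin\gamma$. Since $\gamma$ is induced, each $x\in\gamma$ satisfies
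$$\mathbb E_{\mathbb Q}[d_\omega(x)\mid E_\gamma]\le2+2p\Delta\le k/10.$$
By Markov's inequality, with conditional probability at least $2/5$, both $v$ and its neighbours on $\gamma$ have $d_\omega<k/2$.

On this event, condition further on $\omega$ and on the states of all vertices other than $v$. The marks remain independent. The mark $\tau_v$ is still uniform, so $\tau_v>d_\omega(v)$ with probability at least $1/4$. If $x\in A$ is a neighbour of $v$ on $\gamma$, then $\tau_x$ is uniform on $\{d_\omega(x)+1,\dots,k\}$. So $\tau_x>d_\omega(x)+1$ with probability at least $1-2/k$.

When all these inequalities hold, adding $v$ to $\omega$ makes $v$ usable and keeps the rest of $\gamma$ open. It opens no other vertex, so $v$ remains pivotal. Hence
$$\mathbb P(\mathrm{Piv},\ v\text{ usable})\ge p\cdot\tfrac25\cdot\tfrac14\cdot(1-4/k)\,\mathbb Q(\mathrm{Piv})\ge0.08p\,\mathbb P(\mathrm{Piv}).$$
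This is (12).

Pass from $A=\emptyset$ to $A=\Lambda$, and then let $\Lambda$ grow. The usable vertices percolate with positive probability. Kolmogorov's zero–one law for the ages completes the proof of Theorem 3. ∎

## 6. Transitive graphs

Let $G=(V,E)$ be as in Theorem 1. The word "invariant" refers to the diagonal action of $\operatorname{Aut}(G)$. The next lemma is a weighted form of the Coulhon–Saloff-Coste inequality [CS]. It does not assume unimodularity.

**Lemma 6.1.** There are invariant symmetric edge weights $w\ge0$ with $\sum_{v\sim u}w(u,v)\le1$ and
$$w(\partial S)\ge\tfrac1{480}|S|\max(1,|S|/\Delta)^{-0.9}\quad\text{for all finite }S.$$

*Proof.* The graph contains a bi-infinite geodesic. By superlinear growth, there are vertices at every distance from it. Take a vertex $x$ at distance $2r+1$ from the geodesic, and a nearest point $o$ on it. Consider the balls of radius $r$ around $x$, around $o$, and around the two points of the geodesic at distance $2r+1$ from $o$. They are disjoint, so $|B_{3r+1}|\ge4|B_r|$. Thus $r_j=(3^{j+1}-1)/2$ satisfies $|B_{r_j}|\ge4^j\Delta$.

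The general mass-transport principle [LP, Section 8.2] provides a function $\pi:V\to(0,\infty)$, with invariant ratios $\pi(u)/\pi(v)$, such that every invariant $M\ge0$ satisfies
$$\sum_u\pi(u)M(u,v)=\pi(v)\sum_uM(v,u).\tag{13}$$

Fix $r\ge1$. From a vertex $x$, follow a uniformly chosen geodesic to a uniform point of $B_r(x)$, and wait there until time $r$. Call this path $\gamma_0,\dots,\gamma_r$. By (13),
$$Q(u,v)=\frac1{r\,\pi(u)}\sum_{i=1}^r\sum_x\pi(x)\,\mathbb P_x(\gamma_{i-1}=u,\ \gamma_i=v)$$
is an invariant Markov kernel. Put $R(u,v)=Q(u,v)\min(1,\pi(u)/\pi(v))$. Its row sums equal $1-\kappa$ for some $\kappa\ge0$. By (13), its column sums are at most $1$.

Let $|S|\le|B_r|/2$ and put $f=1_S/\pi$. Then $\sum_x\pi(x)\mathbb E_x(f(\gamma_0)-f(\gamma_r))_+\ge|S|/2$. The triangle inequality along $\gamma$ gives
$$\frac{|S|}{2r}\le\sum_{u,v}\pi(u)Q(u,v)(f(u)-f(v))_+=R(S,S^c)+\kappa|S|.$$
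By (13), the flow $R(u,v)1_{\{\pi(v)>\pi(u)\}}$ has net inflow $\kappa$ at every vertex. Therefore $\kappa|S|\le R(S^c,S)$.

So the weights $w_r(u,v)=R(u,v)+R(v,u)$ have row sums at most $2$ and satisfy $w_r(\partial S)\ge|S|/(2r)$ whenever $|S|\le|B_r|/2$.

Set $w=\frac1{20}\sum_{j\ge0}(0.9)^jw_{r_j}$. Given $S$, put $s=\max(1,|S|/\Delta)$ and choose $j$ with $2s\le4^j\le8s$. Then
$$w(\partial S)\ge(0.3)^j|S|/60\ge s^{-0.9}|S|/480.\qquad∎$$

*Proof of Theorem 1(b).* By edge-transitivity, $w$ is constant, and so $w\le1/\Delta$. Hence $|\partial S|\ge\Delta\,w(\partial S)$. Apply Theorems 2 and 3. ∎

*Proof of Theorem 1(a).* For $u\sim v$, put $n(u,v)=\lceil\Delta w(u,v)\rceil$. Choose $n(u,u)\ge\Delta$ so that $\sum_vn(u,v)=3\Delta$.

Let $X=V\times\{0,1\}$, and let $Y$ contain $n(u,v)$ copies of each ordered pair $(u,v)$. Join $(x,i)\in X$ to $(u_0,u_1)\in Y$ when $x\sim u_i$. This defines a $(3\Delta^2,2\Delta)$-graph $\Gamma$. We first show that it satisfies $I(h,0.9)$ for a universal $h>0$.

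Let $S=A\cup B$ have $\|S\|\le s$, where $s\ge1$. Put $D=|\partial S|/\Delta^2=6\Delta\Phi(S)$. Let $f_i(u)$ be the fraction of the neighbours $x$ of $u$ with $(x,i)\in A$, and let $U_i=\{f_i>1/2\}$. We have
$$\Delta D=\sum_{y=(u_0,u_1)\in Y}\big(|f_0(u_0)-1_B(y)|+|f_1(u_1)-1_B(y)|\big).$$
It follows that $\sum_u\min(f_i(u),1-f_i(u))\le D$ and
$$\sum_{u,v}n(u,v)\,|1_{U_0}(u)-1_{U_1}(v)|\le2\Delta D.$$
The diagonal terms give $|U_0\triangle U_1|\le2D$. Replacing $U_1$ by $U_0$ in the sum then gives $w(\partial U_0)\le8D$.

Since $|A|=\sum_u(f_0(u)+f_1(u))$, we have $|A|\le2|U_0|+4D$ and $|U_0|\le2|A|\le4\Delta s$. Lemma 6.1 now yields $|A|\le Cs^{0.9}D$. Finally, counting the edges at $B$ gives
$$\|S\|\le|A|/\Delta+\Phi(S)\le C's^{0.9}\Phi(S),$$
as required.

By Theorem 4.1, $\Gamma$ percolates at a universal parameter $\lambda$. Say that $(x,i)\in X$ *covers* $x$, and that $(u,v)\in Y$ covers $u$ and $v$. The vertices of $G$ covered by open elements contain an infinite cluster. The probabilities of the elements covering a given vertex sum to at most $q^2$, where $q=\sqrt{3\lambda/\Delta}$. We may assume that $q<1/2$, since otherwise the bound on $p_c$ is trivial.

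We finish with a device of Liggett, Schonmann and Stacey [LSS]. Add to the covered set an independent sample of $V$ of density $q$, and call the union $\xi$. Fix $v$, and condition on $\xi$ at finitely many other vertices.

Consider an element covering $v$ that is open with prior probability $\rho$. It covers at most one other vertex, which the extra sample contains with probability $q$. So the likelihood of the observations when this element is closed is at least $q$ times their likelihood when it is open. Its conditional probability of being open is therefore at most $\rho/q$.

Thus $v\in\xi$ has conditional probability at most $q+q^2/q=2q$. Sequential coupling shows that $\xi$ is dominated by an independent sample of density $2q$. Hence $p_c(G)\le2\sqrt{3\lambda/\Delta}$. Theorem 3 gives the bound on $k_c$. ∎

**Optimality of (a).** The Cartesian product $K_n\square\mathbb Z^2$ has degree $n+3$. In each copy of $K_n$, mark the open vertices (for Bernoulli percolation) or the $k$ youngest vertices (for the layers model). In the second case, the marked set contains $T_k$.

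Call an edge of $\mathbb Z^2$ *used* if its two cliques have marked vertices with the same label. This has probability at most $np^2$ or $k^2/n$, respectively, and vertex-disjoint edges are independent. If the probability is below $1/9$, counting self-avoiding paths rules out an infinite path of used edges. Hence $p_c\ge1/(3\sqrt n)$ and $k_c\ge\sqrt n/3$.

## 7. Three layers in high dimensions

We prove Theorem 4. Multiply all ages by $2d$.

### A branching process

Fix $M>0$ and $\varepsilon\in(0,1/2)$. A particle of age $t\le M$ receives new neighbours, whose ages form a rate-one Poisson process on $[0,M]$. It is *certified* if at most two of its neighbours, including its parent, are younger than it. In that case, each new neighbour independently becomes a child with probability $1-2\varepsilon$. Otherwise the particle has no children.

Following Hermon [H], we group a line of descent into consecutive pairs. Consider a pair with ages $s<t$. The younger particle is certified if it has at most one younger neighbour off the line. The older one is certified if it has none. By the Mecke formula, whatever the initial particle, the generation sizes satisfy
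$$\mathbb EZ_{2n+1}\ge(1-2\varepsilon)^{2n+1}Me^{-M}\Big(2\iint_{0<s<t<M}(1+s)e^{-s-t}\,ds\,dt\Big)^n.$$
The expression in parentheses tends to $3/2$ as $M\to\infty$. So we can fix $M$, $\varepsilon$ and $\ell$ such that $\mathbb EZ_\ell\ge2$ for every initial particle.

The second moment of $Z_\ell$ is uniformly bounded. Hence $\mathbb Ee^{-\theta Z_\ell}\le e^{-\theta}$ for some $\theta>0$, and $e^{-\theta Z_{j\ell}}$ is a supermartingale. The process therefore survives with probability at least $1-e^{-\theta}$.

### Existence

Choose disjoint sets $I_1,I_2$ of $\lfloor\varepsilon d\rfloor$ coordinates each, and put
$$\Pi(x)=\Big(\sum_{i\in I_1}x_i,\ \sum_{i\in I_2}x_i\Big).$$
Call an edge *flat* if it does not change $\Pi$. To *inspect* a vertex, ask whether each of its neighbours has age at most $M$, and reveal the age if so. Vertices whose ages have been revealed are called *found*. Inspection decides whether a vertex of age at most $M$ lies in $T_3$. If it does, its newly found flat neighbours are its children.

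Let $N$ and $R$ be constants, to be chosen below. We process the sites $z\in\mathbb Z_+^2$ in increasing order of $z_1+z_2$. A *successful* site supplies $N$ *seeds*. These are inspected vertices of $T_3\cap\Pi^{-1}(z)$, of age at most $M$, connected to the origin in $T_3$.

If some $z-e_j$ is successful, choose one such $j$ and make the following trial from each of its seeds $x$.

1. Search the vertices $x+e_i$, $i\in I_j$, until one with age in $(M,M+1]$ is found. If there is none, the trial fails.
2. Inspect this vertex with threshold $M+1$. Continue only if it has exactly one found neighbour besides $x$, and that neighbour is flat, newly found, and of age at most $M$. The inspected vertex then belongs to $T_3$.
3. Explore the descendants of that neighbour until they die out or $N$ of them have been shown to lie in $T_3$.

The site $z$ succeeds if some trial produces $N$ such vertices. We stop and declare failure as soon as $R$ vertices have been found while processing $z$.

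In the limiting Poisson model, the trials are independent. Each succeeds with probability at least some $c>0$ that does not depend on $N$. Choose $N$ and then $R$ so that a site succeeds in this model with probability greater than $0.995$.

The actual exploration converges in total variation to this model as $d\to\infty$, uniformly in the past. To see this, note that only sites within distance $3$ of $z$ can interfere, and these account for at most $25R$ found vertices. Every vertex queried so far is a neighbour of a found vertex, or is the origin. For an unfound vertex, we know at most that its age exceeds $M$ or $M+1$.

Two distinct vertices of $\mathbb Z^d$ have at most two common neighbours. So each search or inspection involves only $O(R)$ vertices that are adjacent to some other found vertex. Each of these that is not yet found becomes found with probability $O(1/d)$. Thus, with probability $1-O(R^2/d)$, no newly found vertex is adjacent to an earlier found vertex other than its parent.

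On that event, every vertex that we inspect has its parent as its only found neighbour, and all but $O(R)$ of its neighbours have never been queried. Likewise, all but $O(R)$ of the candidates in step 1 are known only to have age greater than $M$. Poisson approximation gives the claimed convergence.

For large $d$, each attempted site therefore succeeds with conditional probability at least $0.99$. The site $0$ succeeds with positive probability: require the origin to have age at most $M$ and explore its descendants. Oriented site percolation on $\mathbb Z_+^2$ with density $0.99$ survives with positive probability. So $T_3(\mathbb Z^d)$ has an infinite cluster with positive probability, and hence almost surely.

### Uniqueness

By ergodicity, the number of infinite clusters of $T_3$ and their total number of ends are almost surely constant. We use the standard consequence of the Burton–Keane counting argument [BK] that, in any translation-invariant site process on $\mathbb Z^d$, almost surely no cluster has three or more ends. This fact does not require finite energy.

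Suppose that there are at least two infinite clusters. Let $j\in\{2,3\}$ be the smaller of $3$ and the total number of ends. Write $B_n$ for the graph-distance ball around the origin. For some $n$, with positive probability, $j$ different infinite components of $T_3\setminus B_{n-1}$ meet $B_n$. In each of them, choose an infinite induced path that meets $B_n$ only in its initial vertex $v_i$.

Let $J$ be a minimal connected subset of $B_{n-1}\cup\{v_1,\dots,v_j\}$ containing all the $v_i$. Then $J$ induces a tree. Indeed, a block containing a cycle would have at least four vertices. The $v_i$ attach to it at no more than three of them, so a vertex could be removed.

Together with the $j$ paths, $J$ therefore forms an induced tree $\mathcal T$. All its vertices have degree two, except for one centre of degree three when $j=3$.

Give new ages to the vertices of $B_{n+1}\setminus(\mathcal T\setminus J)$, all larger than every old age in $B_{n+2}$. Make the centre, if there is one, the youngest of these vertices. Let the rest of $J$ come next, followed by all the others.

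The vertices of $\mathcal T\setminus J$ remain in $T_3$, because their neighbours have only become older. The younger neighbours of a vertex of $J$ all lie in $\mathcal T$, and the centre has at most one of them. Hence $\mathcal T\subset T_3$.

Membership in $T_3$ is unchanged outside $B_{n+2}$, so the modification joins $j$ distinct ends in one cluster. There are finitely many choices of the modified set and its order. By Fubini's theorem, the modified configurations have positive probability.

If $j=3$, we obtain a cluster with at least three ends, which is impossible. If $j=2$, we obtain exactly one infinite cluster, although their number is almost surely at least two. This proves uniqueness.

Finally, $T_2$ never percolates [H, Theorem 2], so $k_c(\mathbb Z^d)=3$. ∎
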